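\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Integral representation of semicontinuous valuations]{Integral representation of semicontinuous valuations on convex functions and convex bodies}
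\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Semicontinuous valuations on convex bodies, and compactly supported ones on convex functions, are described without invariance or polynomiality assumptions. A valuation that is smooth under the natural group action is lower semicontinuous if and only if it is, up to a constant, the integral over the normal bundle or the subdifferential graph of an integrand that is quasiconvex in the tangent plane. Every locally bounded lower semicontinuous valuation is a limit of such integrals almost everywhere on each orbit. As an application, Knoerr's classification of smooth polynomial local functionals is extended to semicontinuous local valuations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Conv(\R^n,\R)$ be the space of finite convex functions with the topology of locally uniform convergence. A map $\mu$ on this space is a \emph{valuation} if
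\[
\mu(f)+\mu(h)=\mu(f\vee h)+\mu(f\wedge h)
\]
whenever $f\wedge h$ is convex. For support functions, the same identity defines valuations on convex bodies. A \emph{local functional} $\Psi$ assigns to $f$ a Radon measure whose restriction to an open set $U$ depends only on $f|_U$. It is \emph{polynomial of degree at most $d$} if $\Psi(f+\ell)$ is such a polynomial in the affine function $\ell$. All functionals in this article are real.

Knoerr proved that continuous local functionals are valuations, and he classified the polynomial ones that are smooth under translations. Let $\M_n$ be the span of the minors, including $1$, of a symmetric $(n\times n)$-matrix.

\begin{theorem}[{\cite[Theorem~D]{Kn1}, \cite[Theorem~B]{Kn2}}]\label{thm:Knoerr}
The smooth continuous local functionals that are polynomial of degree at most $d$ are the continuous extensions from $C^2$ functions of
\[
\Psi(f)=P(x,f,\nabla f,D^2f)\,dx,\qquad P\in C^\infty(\R^n)\otimes\mathcal P_d(\R\times\R^n)\otimes\M_n,
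\]
where $\mathcal P_d$ denotes the polynomials of degree at most $d$.
\end{theorem}

The question behind \cite{Kn2} is which functionals on convex functions have an integral representation. On Sobolev spaces such theorems only require semicontinuity \cite{BD}. Semicontinuity is also the natural hypothesis in convex geometry, where affine surface area and many other curvature integrals are semicontinuous but not continuous \cite{BL,Lu2,Lut}. Semicontinuous valuations have been classified under rigid motion invariance in the plane by Ludwig \cite{Lu1}, under $\mathrm{SL}(n)$-invariance by Ludwig and Reitzner \cite{LR1,LR2}, and under corresponding assumptions on convex functions by Ba\^eta \cite{Ba1,Ba2}. We know of no representation theorem that does not assume a large invariance group. Even for continuous valuations, Alesker's description by differential forms requires translation invariance or an additional differentiability property \cite{Al1,Al2}.

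We obtain a representation without any invariance. For $f\in\Conv(\R^n,\R)$, consider the Lipschitz manifold
\[
\Gamma(f)=\{(x,f(x),y):y\in\partial f(x)\}.
\]
For a convex body $K\subset\R^{n+1}$, let $\Gamma(K)\subset\R^{n+1}\times S^n$ be its unit normal bundle. An \emph{integrand} is a locally bounded Borel function $F(\xi,T)$ of a point and a possible tangent plane, and we set
\[
I_F(f)=\int_{\Gamma(f)}F(\xi,T_\xi\Gamma(f))\,d\mathcal H^n(\xi).
\]
The tangent plane records the Hessian or the second fundamental form, with eigenvalues in $[0,\infty]$. In suitable charts, the possible planes form a ball of symmetric matrices. We call $F$ \emph{quasiconvex} if it satisfies Morrey's inequality inside this ball and its boundary values are the lower limits from inside, see Definition~\ref{def:integrand}.

Let $G$ be the group of maps $f\mapsto f(\cdot-b)+\ell$ in the case of functions, and the affine group in the case of bodies. A valuation $\mu$ is \emph{smooth} if $g\mapsto\mu(gf)$ is smooth for every $f$, and this function and each of its derivatives are locally bounded in $(g,f)$. No continuity in $f$ is implied: affine surface area is smooth. A valuation on $\Conv(\R^n,\R)$ has \emph{compact support} if it only depends on the restriction of $f$ to some ball.

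\begin{maintheorem}\label{thm:A}
The smooth lower semicontinuous valuations with compact support on $\Conv(\R^n,\R)$ are precisely the functionals $c+I_F$, where $c\in\R$ and $F$ is a smooth quasiconvex integrand that vanishes for large $|x|$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
The smooth lower semicontinuous valuations on convex bodies in $\R^{n+1}$, $n\ge1$, are precisely the functionals $I_F$, where $F$ is a smooth quasiconvex integrand.
\end{maintheorem}

The formulas hold for all convex functions and bodies, and so account for their singular parts. In both theorems the valuation determines $F$ up to a differential form, and it is continuous if and only if $F$ is itself a differential form. Smoothness can be achieved by mollification, which gives a description of the general case.

\begin{maincorollary}\label{cor:C}
Let $\mu$ be a locally bounded lower semicontinuous valuation on convex bodies, or such a valuation with compact support on $\Conv(\R^n,\R)$. There are constants $c_j$ and smooth quasiconvex integrands $F_j$ such that, for every $f$,
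\[
\mu(gf)=\lim_{j\to\infty}\big(c_j+I_{F_j}(gf)\big)\quad\text{for almost every }g\in G.
\]
\end{maincorollary}

For continuous $\mu$, the $F_j$ are differential forms and the convergence is locally uniform. This special case answers the approximation question recalled in \cite[Section~1]{Kn3}. In general, mollification cannot detect the exceptional set, and it needs local boundedness. Both points are visible for the valuations $K\mapsto\zeta(h_K(v))$, where $v$ is fixed and $\zeta:\R\to\R$ is lower semicontinuous.

Finally, call a local functional lower semicontinuous if $\Psi(f;\phi)=\int\phi\,d\Psi(f)$ is lower semicontinuous in $f$ for all $0\le\phi\in C_c(\R^n)$. Call it smooth if the semi-norms $\sup_{f\in\mathcal B}|\Psi(f)|(B_R)$, with $\mathcal B$ compact and $R>0$, are finite, and its translates vary smoothly with respect to them. This agrees with the notion in Theorem~\ref{thm:Knoerr}, compare \cite[Section~2.3]{Kn2}.

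\begin{maintheorem}\label{thm:D}
The smooth lower semicontinuous local functionals that are valuations and polynomial of degree at most $d$ are precisely those of the form
\[
\Psi(f;\phi)=\int_{\Gamma(f)}\phi(x)F(\xi,T_\xi\Gamma(f))\,d\mathcal H^n(\xi),\qquad \xi=(x,z,y),
\]
where $F$ is a smooth quasiconvex integrand whose expression in the chart \eqref{eq:chart} is a polynomial of degree at most $d$ in $(z,y)$. The integrand is unique.
\end{maintheorem}

In particular, the translation invariant ones with $d=0$ correspond bijectively to the quasiconvex functions on the matrix ball. The valuation property is no longer automatic. For $n=1$, the functional $\Psi(f)=-\sum_xf''(\{x\})^2\delta_x$ satisfies all the other hypotheses, but violates it for the pair $x_+$, $(-x)_+$.

\subsection{Plan of the article}
The functionals considered here have no homogeneous decomposition, so the Goodey--Weil distributions used in \cite{Kn2} are not available. We study instead how a valuation changes under compactly supported perturbations.

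Section~\ref{sec:prelim} introduces charts and integrands. Section~\ref{sec:pert} bounds the change by the volume of the support, using a packing argument related to those in \cite{Lu1,LR1}. The main step is Section~\ref{sec:local}, where a resolution over the discrete Heisenberg group splits a scalar valuation into a differential form and a bounded local density. In Section~\ref{sec:chart} this density is identified by blow-up, in the spirit of \cite{BD,FM}. Degenerate convex functions may admit no compactly supported perturbations at all, and Section~\ref{sec:deg} treats them by a separate argument. The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuations}
We treat two settings together, and refer to \cite{Sch} for background on convexity.
\begin{itemize}
\item[(F)] $\cC=\Conv(\R^n,\R)$, $X=J:=\R^n\times\R\times\R^n$, and $G=H$ is the Heisenberg group of maps $f\mapsto f(\cdot-b)+\ell$. Valuations have compact support, and $I_F$ is only formed if $F$ vanishes for large $|x|$.
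\item[(B)] $\cC$ consists of the convex bodies in $\R^{n+1}$, identified with their support functions, $X=\R^{n+1}\times S^n$, and $G$ is the affine group.
\end{itemize}
The group $G$ acts on $X$ by contact diffeomorphisms, and $\Gamma(gf)=g\Gamma(f)$. Relatively compact subsets of $\cC$ are called bounded. An element of $\cC$ is \emph{regular} if it is locally $C^{1,1}$ and its Hessian is locally bounded below by a positive constant. In (B), this refers to the unit sphere and the directions tangent to it.

Write $g^*\mu=\mu(g\,\cdot)$, and let $V\mu$ be the derivative of $g^*\mu$ along an element $V$ of the Lie algebra. Let $\cS$ be the space of smooth Borel valuations, with the topology of uniform convergence of all derivatives on bounded sets. By Taylor's formula, $g\mapsto g^*\mu$ is a smooth map into $\cS$. Let $\cS_+\subset\cS$ be the cone of lower semicontinuous elements.

\begin{lemma}\label{lem:exchange}
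If $\Gamma(f_1)\cup\Gamma(f_4)=\Gamma(f_2)\cup\Gamma(f_3)$, then $\mu(f_1)+\mu(f_4)=\mu(f_2)+\mu(f_3)$ for every valuation $\mu$.
\end{lemma}
\begin{proof}
We have $\{f_1,f_4\}=\{f_2,f_3\}$ pointwise. Put $m=f_1\vee f_4=f_2\vee f_3$. The functions $f_1\vee f_2$ and $f_1\vee f_3$ have minimum $f_1$ and maximum $m$, so
\[
\mu(f_1)=\mu(f_1\vee f_2)+\mu(f_1\vee f_3)-\mu(m).
\]
This and the three analogous identities give the claim.
\end{proof}

\subsection{Charts}
Let $\B\subset\Sym^2(\R^n)$ be the closed unit ball of the operator norm, with interior $\B^\circ$. Let $\cU$ be the set of $u\in C^{1,1}_{\rm loc}(\R^n)$ with $D^2u\in\B$ almost everywhere. Let $\cU^\circ$ be the subset where $\|D^2u\|_{L^\infty(B)}<1$ for every ball $B$. We write $j^1u(p)=(p,u(p),\nabla u(p))$.

We use the Minty parametrization, compare \cite{AA}. The contact diffeomorphism
\begin{equation}\label{eq:chart}
(x,z,y)\mapsto\big(x+y,\ 2z+|y|^2-\tfrac12|x+y|^2,\ y-x\big)
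\end{equation}
of $J$ maps $\Gamma(f)$ onto the image of $j^1u_f$, where
\[
u_f(p)=\min_x\big(2f(x)+|p-x|^2\big)-\tfrac12|p|^2.
\]
By Moreau's theorem \cite{Mo}, $f\mapsto u_f$ is a bijection from the proper closed convex functions onto $\cU$. It conjugates the action of $H$ to itself. In (F) we use the single chart \eqref{eq:chart}.

In (B), send the point $(y,t)$ with normal parallel to $(x,-1)$ to $(x,\langle x,y\rangle-t,y)$. This maps the lower part of $\Gamma(K)$ onto $\Gamma(h_K(\cdot,-1))$, and identifies $H$ with a group of translations and shears. A \emph{chart} is this map, preceded by an element of $G$ and followed by \eqref{eq:chart}. Thus every chart gives a continuous map $f\mapsto u_f$ from $\cC$ to $\cU\subset C^1_{\rm loc}$, and a subgroup $H\subset G$ acting by $u\mapsto u(\cdot-b)+\ell$.

\begin{lemma}\label{lem:realize}
Fix a chart and a closed ball $B$.
\begin{enumerate}
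\item For $u\in\cU$ there is $f\in\cC$, depending continuously on $u$, with $u_f=u$ on $B$.
\item Let $\supp\psi\subset B$ and $u_f+\psi\in\cU$. There is $f^\psi\in\cC$, depending continuously on $(f,\psi)$, such that $\Gamma(f^\psi)$ arises from $\Gamma(f)$ by replacing $j^1u_f$ with $j^1(u_f+\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points of $j^1u(B)$ correspond under \eqref{eq:chart} to supporting affine functions of a convex function. For (1), take their maximum, or in (B) the convex hull of the corresponding points.

In (2), the convex function belonging to $u_f+\psi$ agrees with the one belonging to $u_f$ for large $|x|$, so it is finite. In (B), its homogenization glues with the old support function to a function that is locally convex on $\R^{n+1}\setminus\{0\}$, hence convex. Continuity holds because a convex function is the supremum of its supporting affine functions.
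\end{proof}

\subsection{Quasiconvex integrands}
Let $Q$ be the open unit cube centered at $0$, and let $\Phi$ be locally bounded on an open convex set $O\subset\Sym^2(\R^n)$. The \emph{gaps} of $\Phi$ are the numbers
\[
\Phi[A,\psi]=\int_Q\Phi(A+D^2\psi)\,dp-\Phi(A),\qquad\psi\in C_c^\infty(Q),\quad A+D^2\psi\in O,
\]
where the integrands are assumed measurable. We use two classical facts.
\begin{itemize}
\item[(G1)] If $A_1-A_0=\pm v\otimes v$ and $A_s=(1-s)A_0+sA_1$ with $0<s<1$, then $(1-s)\Phi(A_0)+s\Phi(A_1)-\Phi(A_s)$ is a limit of gaps. Indeed, cut off $j^{-2}h(j\langle v,\cdot\rangle)$ for a suitable periodic $h$. Then $A_s+D^2\psi$ stays near the segment and equals $A_0$ or $A_1$ outside a set of small measure. In particular, a function with nonnegative gaps is separately convex in a basis of rank one matrices, hence continuous.
\item[(G2)] All gaps vanish if and only if $\Phi\in\M_n$. Indeed, such a function is a polynomial by (G1), so its gaps vanish on all of $\Sym^2(\R^n)$. The null Lagrangians depending on the Hessian are the combinations of its minors \cite{BCO}.
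\end{itemize}

\begin{lemma}\label{lem:matrix}
Let $\Phi\in C(\B^\circ)$, and let $N(\Phi)$ be the supremum of the absolute values of its gaps.
\begin{enumerate}
\item There is $P\in\M_n$ with $|\Phi-P|\le C_nN(\Phi)$ on $\B^\circ$.
\item Suppose that $\Phi$ is bounded with nonnegative gaps, and extend it to $\B$ by lower limits. Then for all $A\in\B$ and $0\le t<1$,
\[
\Phi(tA)\le\Phi(A)+2n(1-t)\sup|\Phi|,\qquad\lim_{t\to1}\Phi(tA)=\Phi(A).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a parallelotope in $\B^\circ$ that has rank one edges and contains $s\B$ for some $s>0$. By (G1), $\Phi$ differs on it by at most $CN(\Phi)$ from its multiaffine interpolant. On the finite dimensional space of multiaffine polynomials, the supremum of the absolute gaps inside the parallelotope is a semi-norm with kernel $\M_n$. After subtracting an element of $\M_n$, we thus have $|\Phi|\le CN(\Phi)$ on $s\B$. As a function of a single eigenvalue, $\Phi$ satisfies
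\[
|s\Phi(\lambda)+(1-s)\Phi(0)-\Phi(s\lambda)|\le N(\Phi).
\]
Applying this to each eigenvalue in turn extends the bound to $\B^\circ$.

(2) For $A\in\B^\circ$ the inequality follows from convexity in each eigenvalue. It passes to lower limits, and then implies the second assertion.
\end{proof}

Let $\cL^\circ\to X$ be the bundle of tangent planes of the manifolds $\Gamma(f)$ with $f$ smooth and regular, and let $\cL$ be its closure. A chart identifies the fibers of $\cL$ with $\B$ through $A=D^2u$. In a chart we absorb the Jacobian of $j^1u$ into the integrand $F:\cL\to\R$, so that the corresponding part of $I_F(f)$ equals $\int F(j^1u_f,D^2u_f)\,dp$. Pulling back and multiplying by the Jacobian defines $g^*F$, with $I_{g^*F}=g^*I_F$.

\begin{definition}\label{def:integrand}
An integrand $F$ is \emph{quasiconvex} if, in every chart and for every $\xi$, the function $F(\xi,\cdot)$ has nonnegative gaps on $\B^\circ$ and is extended to $\B$ by lower limits. It is \emph{smooth} if $g\mapsto g^*F$ is smooth with respect to locally uniform convergence on $\cL$.
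\end{definition}

In a chart, $H$ acts simply transitively on $\xi$ and fixes $A$. A smooth integrand is therefore smooth in $\xi$, with bounds uniform in $A$. In (F), this is equivalent to smoothness.

\begin{proposition}\label{prop:converse}
If $F$ is smooth and quasiconvex, then $I_F\in\cS_+$.
\end{proposition}
\begin{proof}
Suppose that $f\wedge h$ is convex. Where $f=h$, the subdifferentials of $f\vee h$ and $f\wedge h$ are the union and the intersection of those of $f$ and $h$. Hence
\[
1_{\Gamma(f)}+1_{\Gamma(h)}=1_{\Gamma(f\vee h)}+1_{\Gamma(f\wedge h)}.
\]
Tangent planes agree almost everywhere on intersections, so $I_F$ is a valuation. It is smooth because the area of $\Gamma(f)$ in a compact set is uniformly bounded.

For semicontinuity, we may assume that $F$ has compact support in a chart. By Lemma~\ref{lem:matrix}(2), it suffices to treat $F_t(\xi,A)=F(\xi,tA)$ for $t<1$. This integrand is continuous and has nonnegative gaps on a neighborhood of $\B$, so the usual argument applies \cite{FM,Me}.

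Namely, let $u_j\to u$ in $\cU$, and assume that $F_t(j^1u_j,D^2u_j)\to w$ weakly* in $L^\infty$. Let $p$ be a Lebesgue point of $w$ and $D^2u$, and let $q$ be the quadratic Taylor polynomial of $u$ at $p$. If $r_j\to0$ slowly enough, then on $p+r_jQ$ we have $u_j-q=o(r_j^2)$ and $\nabla(u_j-q)=o(r_j)$, and the mean of $F_t(j^1u_j,D^2u_j)$ tends to $w(p)$. Cut off $u_j-q$ in a boundary layer of relative volume $\eta$ and add $q$. The resulting Hessian lies in $(1+o(1))\B$. The gap inequality extends to $C^{1,1}$ test functions by mollification, and gives $w(p)\ge F_t(j^1u(p),D^2u(p))-C\eta$. Let $\eta\to0$ and integrate.
\end{proof}

\subsection{Differential forms}
If $u-v$ has compact support, put
\[
\Delta_F(u,v)=\int\big(F(j^1u,D^2u)-F(j^1v,D^2v)\big)\,dp.
\]
A smooth $n$-form $\omega$ defines a smooth integrand $F_\omega$. In a chart, these integrands are exactly the elements of $C^\infty(J)\otimes\M_n$. We write $\Delta_\omega$ for $\Delta_{F_\omega}$.

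We recall some facts from \cite{BB,BGG,Ru}. Let $\theta$ be the contact form. The \emph{Rumin differential} $D\omega$ is the unique form $d(\omega+\theta\wedge\beta)$ that can be written as $\theta\wedge\sigma$. The form $\sigma$ is primitive on the contact planes, so it is determined there by its values on Lagrangian subspaces. Thus $D\omega$ and $\gamma_\omega:=F_\sigma\in C^\infty(J)\otimes\M_n$ determine each other through a pointwise linear isomorphism. By Stokes' theorem, with $u_s=v+s(u-v)$,
\begin{equation}\label{eq:EL}
\Delta_\omega(u,v)=\int_0^1\!\!\int(u-v)\,\gamma_\omega(j^1u_s,D^2u_s)\,dp\,ds.
\end{equation}

\section{Compactly supported perturbations}\label{sec:pert}

We fix a chart until the end of Section~\ref{sec:chart}. Let $\mu\in\cS$, and let $u,u+\psi\in\cU$ with $\psi$ compactly supported. Choose $f$ with $u_f=u$ near $\supp\psi$, and set
\[
\Delta(u+\psi,u)=\Delta^\mu(u+\psi,u)=\mu(f^\psi)-\mu(f).
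\]
By Lemmas~\ref{lem:exchange} and~\ref{lem:realize}, this is well defined, Borel, and has the following properties.
\begin{itemize}
\item[(P1)] $\Delta(u,v)+\Delta(v,w)=\Delta(u,w)$.
\item[(P2)] $\Delta(u+\psi,u)=\Delta(v+\psi,v)$ if $u=v$ on $\{\psi\ne0\}$. In particular, $\Delta$ is additive over disjointly supported perturbations.
\item[(P3)] $\Delta^\mu(au,av)=\Delta^{a^*\mu}(u,v)$ for $a\in H$, and $|\Delta^\mu(u,v)|\le C(\mu)$.
\item[(P4)] If $\mu\in\cS_+$ and $\psi_j\to0$ uniformly with supports in a fixed ball, then $\liminf\Delta(u+\psi_j,u)\ge0$.
\end{itemize}
Here and below, $C(\mu)$ denotes a continuous semi-norm on $\cS$, which may change from line to line. All estimates are local: the semi-norm may depend on a bounded subset of $J$ containing the $1$-jets over the region under consideration.

We will use the following cut-off. For $t<1$ there is $L=L(t)$ with this property. If $\|D^2v\|\le t$ on $B_{Lr}(p)$ and $\ell$ is the affine function tangent to $v$ at $p$, then
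\begin{equation}\label{eq:cutoff}
\tilde v=\ell+\chi(v-\ell)\quad\text{satisfies}\quad\|D^2\tilde v\|\le(1+t)/2
\end{equation}
for some $\chi\in C_c^\infty(B_{Lr}(p))$ equal to $1$ on $B_{2r}(p)$. It suffices to take a slowly varying function of $\log|\cdot-p|$ with values in $[0,1]$.

\begin{lemma}\label{lem:volume}
Let $u,v\in\cU$ differ only in a cube of side $r$. Then $|\Delta^\mu(u,v)|\le C(\mu)r^n$ in each of the following cases:
\begin{enumerate}
\item $v$ is a polynomial of degree at most $2$. The bound is uniform in $D^2v\in\B$.
\item $\|D^2u\|,\|D^2v\|\le t<1$. The bound may depend on $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P3), we may assume that $r$ is small. For (1), put $\psi=u-v$ and $\Phi(a)=\Delta(au,av)$ for $a\in H$. Since $v$ is quadratic, $H$ has coordinates $(b,\ell)$ in which
\[
\Phi(b,\ell)=\Delta(v+\ell+\psi(\cdot-b),\,v+\ell).
\]
Fix $\ell$, and let $b$ run through a bounded part of a coset of $r\Z^n$. These perturbations are disjoint. By (P2) and (P3), the sum of the positive values of $\Phi$ and the sum of the negative values are both bounded by $C(\mu)$. Integrating over the cosets and over $\ell$ gives $\|\Phi\|_{L^1}\le C(\mu)r^n$ on a fixed neighborhood of the identity. The right invariant derivatives of $\Phi$ arise in the same way from the derivatives of $\mu$, so they obey the same estimate. The Sobolev inequality proves (1).

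For (2), use \eqref{eq:cutoff} and (P2) to write $\Delta(u,v)=\Delta(\tilde v+u-v,\ell)-\Delta(\tilde v,\ell)$, and apply (1).
\end{proof}

\begin{lemma}\label{lem:replicate}
Let $\mu\in\cS_+$ and let $q\in\cU$ be quadratic. Suppose that $q+\psi_j\in\cU$, where the $\psi_j$ are supported in cubes of side $r_j\to0$ inside a fixed ball. Then
\[
\liminf_{j\to\infty}r_j^{-n}\Delta(q+\psi_j,q)\ge0.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:volume} for the derivatives of $\mu$, the gradient of $b\mapsto\Delta(q+\psi_j(\cdot-b),q)$ is $O(r_j^n)$. The sum of the $\psi_j(\cdot-b)$ over $b\in r_j\Z^n\cap\delta Q$ tends to $0$ uniformly. Thus (P2) and (P4) give
\[
0\le\delta^n\big(\liminf r_j^{-n}\Delta(q+\psi_j,q)+C\delta\big).
\]
Divide by $\delta^n$ and let $\delta\to0$.
\end{proof}

\section{A localization theorem}\label{sec:local}

The result of this section does not use semicontinuity.

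\begin{theorem}\label{thm:local}
For $A_0\in\B^\circ$ there is $\epsilon>0$ such that the following holds on
\[
\cV=\{u\in C^\infty(\R^n):\|D^2u-A_0\|\le\epsilon\}.
\]
For every $\mu\in\cS$ there are a smooth $n$-form $\omega$ on $J$ and a map $e=e^\mu:\cV\to L^\infty_{\rm loc}(\R^n)$, linear in $\mu$, with
\begin{equation}\label{eq:local}
\Delta(u,v)=\Delta_\omega(u,v)+\int\big(e(u)-e(v)\big)\,dp
\end{equation}
whenever $u-v$ has compact support. Moreover,
\begin{enumerate}
\item $e(u)=e(v)$ on every open set on which $u=v$;
\item $|e^\mu(u)|\le C(\mu)$;
\item $e^{a^*\mu}(u)=e^\mu(au)(\cdot+b)$ if $au=u(\cdot-b)+\ell$.
\end{enumerate}
\end{theorem}

We first construct a density of range $O(r)$ by discretizing at scale $r$, and then let $r\to0$. After discretization, $\Delta$ is a Markov cocycle in the sense of \cite{CM}, and Lemma~\ref{lem:cycle} below is the Hammersley--Clifford argument.

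\subsection{A resolution over the discrete Heisenberg group}
Consider the Freudenthal triangulation of $\R^n$. Its vertex set is $\Z^n$, its edge vectors lie in $\pm\{0,1\}^n$, and pairwise adjacent vertices span a simplex. Let $\chi_i=\chi_0(\cdot-i)$ be a smooth partition of unity with $\supp\chi_i$ in the open star of $i$.

Let $Y$ be the set of affine functions with integer coefficients. Together with the integer translations, it generates a cocompact lattice $\Lambda\subset H$. A \emph{configuration} is a map $P:\Z^n\to Y$, whose values we call labels. We put $u_P=\sum_i\chi_iP_i$. On a closed simplex, $j^1u_P$ only depends on the labels at its vertices.

For $k\le n$, let $C_k$ be the real vector space of finite chains of oriented $k$-simplices with labels at their vertices. A \emph{move} $m$ consists of a vertex $i$, labels at its neighbors, and an old and a new label at $i$. Let $C_{n+1}$ have the moves as a basis, and set
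\[
\partial m=\sum_{\sigma\ni i}(\sigma_{\rm new}-\sigma_{\rm old}),
\]
where $\sigma$ runs over positively oriented $n$-simplices. Each $C_k$ is a free $\R[\Lambda]$-module.

\begin{lemma}\label{lem:exact}
The augmented complex $C_{n+1}\to C_n\to\dots\to C_0\to\R\to0$ is exact.
\end{lemma}
\begin{proof}
At each vertex, use the basis of $\R[Y]$ consisting of $[0]$ and the elements $[\ell]-[0]$ with $\ell\ne0$. Omitting a vertex sends the former to $1$ and the latter to $0$. Hence $C_{\le n}$ splits as a direct sum of complexes, indexed by a possibly empty simplex $S$ and nonzero labels $P$ on $S$. The summand is spanned by the simplices containing $S$.

For $S=\emptyset$ it is the chain complex of $\R^n$. Otherwise it computes the local homology of $\R^n$, which lies in degree $n$ and is generated by
\[
z_{S,P}=\sum_{S'\subset S}(-1)^{|S\setminus S'|}[P^{S'}].
\]
Here $P^{S'}$ equals $P$ on $S'$ and $0$ elsewhere, and $[P]$ is the formal sum of all $n$-simplices labelled by $P$. Each $z_{S,P}$ is the boundary of a combination of moves.
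\end{proof}

Let $q_0=\frac12\langle A_0\cdot,\cdot\rangle$ and $0<r\le1$. Put
\[
u^{(r)}=q_0+\epsilon r^2u(\cdot/r),\qquad\Delta_r(u,v)=r^{-n}\Delta(u^{(r)},v^{(r)}).
\]
This rescaling conjugates the action of $H$ to itself. We will apply $\Delta_r$ only to functions whose Hessians are bounded by a dimensional constant. We choose $\epsilon$ so small that Lemma~\ref{lem:volume}(2) applies to their rescalings with $t=(1+\|A_0\|)/2$. Then $|\Delta_r|\le C(\mu)$ for perturbations with supports of bounded diameter, uniformly in $r$.

For a move $m$, put $E(m)=\Delta_r(u_{P'},u_P)$, where $P$ and $P'$ are the old and the new configuration. By (P2) the unspecified labels are irrelevant, and we may take them equal to the old label at $i$. Thus $E$ is defined on any finite set of $\Lambda$-orbits of moves, provided that $\epsilon$ is small in terms of these orbits. We extend it linearly.

\begin{lemma}\label{lem:cycle}
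Let $z\in C_{n+1}$ satisfy $\partial z=0$. If $\epsilon$ is small in terms of $z$ and $A_0$, then $E(\lambda z)=0$ for all $\lambda\in\Lambda$, all $r$, and all $\mu$.
\end{lemma}
\begin{proof}
By (P3) we may take $\lambda=1$. Choose finite sets containing all vertices and labels in $z$, including the label $0$. For small $\epsilon$, the number $\mathcal E(P)=\Delta_r(u_P,0)$ is defined for all configurations with these labels that vanish outside these vertices. M\"obius inversion gives
\[
\mathcal E(P)=\sum_{S\ne\emptyset}\ \sum_{S'\subset S}(-1)^{|S\setminus S'|}\mathcal E(P^{S'}).
\]
The inner sum vanishes if a label on $S$ is $0$. By (P2), it also vanishes if $S$ contains two non-adjacent vertices. In the same way, $[P]-[0]=\sum_Sz_{S,P}$, summed over the nonempty simplices with nonzero labels. The $z_{S,P}$ are linearly independent, so $\mathcal E(P)=L([P]-[0])$ for a linear form $L$. Hence $E(z)=L(\partial z)=0$.
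\end{proof}

We need three $\Lambda$-equivariant chain maps, all of which preserve the augmentation.

The map $\mathsf g$ takes $C_\bullet$ to the compactly supported currents on $J$. It sends a labelled simplex to its image under $j^1u_P$. It sends a move to the current swept out over the star of $i$ by the straight homotopy from $j^1u_P$ to $j^1u_{P'}$.

Next, let $(\rho_\lambda)_{\lambda\in\Lambda}$ be a partition of unity on $J$ formed by the translates of a test function. For $\boldsymbol\lambda\in\Lambda^{k+1}$, put $W_{\boldsymbol\lambda}=\rho_{\lambda_0}d\rho_{\lambda_1}\wedge\dots\wedge d\rho_{\lambda_k}$. As in the proof of de Rham's theorem,
\[
\mathsf w(T)=\sum_{\boldsymbol\lambda}T(W_{\boldsymbol\lambda})\,\boldsymbol\lambda
\]
is a chain map from currents to the bar complex $\R[\Lambda^{\bullet+1}]$. This follows from $\sum\rho_\lambda=1$ and $\sum d\rho_\lambda=0$. Only finitely many orbits of tuples have $W_{\boldsymbol\lambda}\ne0$.

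Finally, the bar complex is free, so Lemma~\ref{lem:exact} provides a chain map $\mathsf s$ from it to $C_\bullet$ in degrees at most $n+1$. For the same reason there are equivariant maps $\mathsf h:C_k\to C_{k+1}$ with
\[
1-\mathsf{swg}=\partial\mathsf h+\mathsf h\partial\quad\text{on }C_k,\ k\le n.
\]
All these choices depend only on $n$.

\subsection{Proof of Theorem~\ref{thm:local}}
\emph{Step 1: configurations.} For $\|D^2u\|\le1$, let $P(u)_i\in Y$ be the affine function whose value and gradient at $i$ are the integer parts of those of $u$. Suppose that $v$ is another such function and $u-v$ has compact support. Follow the segment from $v$ to $u$ in steps of $C^1$-norm at most $1$, and change one label at a time. This joins $P(v)$ to $P(u)$ by moves from a fixed finite set of orbits. Only these moves $m$ are used below, so Lemma~\ref{lem:cycle} is needed for finitely many orbits of cycles. This determines $\epsilon$.

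Define the $(n+1)$-form
\[
\tau=\sum_{\boldsymbol\lambda\in\Lambda^{n+2},\ W_{\boldsymbol\lambda}\ne0}E(\mathsf s\boldsymbol\lambda)\,W_{\boldsymbol\lambda},
\]
so that $T(\tau)=E(\mathsf{sw}T)$. For an $(n+2)$-current $T$, Lemma~\ref{lem:cycle} gives $T(d\tau)=E(\mathsf s\partial\mathsf wT)=0$. Hence $\tau=d\omega$ for a smooth form $\omega$. The chain $m-\mathsf{swg}m-\mathsf h\partial m$ is a cycle, and therefore
\[
E(m)=(\mathsf g\partial m)(\omega)+E(\mathsf h\partial m).
\]
Put $\Delta'=\Delta_r-\Delta_\omega$. Summing over the moves gives
\begin{equation}\label{eq:discrete}
\Delta'(u_{P(u)},u_{P(v)})=\sum_\sigma\big(E\mathsf h(\sigma,P(u))-E\mathsf h(\sigma,P(v))\big),
\end{equation}
where $\sigma$ runs over the $n$-simplices.

\emph{Step 2: functions.} Enumerate the classes of $\Z^n/2\Z^n$, and let $c(i)\in\{1,\dots,2^n\}$ be the class of $i$. Distinct vertices in one class have disjoint open stars. Put
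\begin{align*}
u^k&=u+\sum_{c(i)\le k}\chi_i(P(u)_i-u),\\
d_i(u)&=\Delta'\big(u^{c(i)-1},\ u^{c(i)-1}+\chi_i(P(u)_i-u)\big).
\end{align*}
Then $u^0=u$ and $u^{2^n}=u_{P(u)}$. Perform the modifications of class $k$ in a large ball. By (P1) and (P2),
\[
\Delta'(u^{k-1},v^{k-1})-\Delta'(u^k,v^k)=\sum_{c(i)=k}\big(d_i(u)-d_i(v)\big).
\]
Together with \eqref{eq:discrete}, this gives $\Delta'(u,v)=\sum_i(e_i(u)-e_i(v))$, where
\[
e_i(u)=d_i(u)+\sum_{\sigma\subset i+[0,1]^n}E\mathsf h(\sigma,P(u)).
\]
This number only depends on $u$ within a bounded distance of $i$. The contribution of $\omega$ to $d_i(u)$ is an integral of $\tau$ over a chain of bounded mass and diameter, measured in a left invariant metric. Lemma~\ref{lem:volume} thus gives $|e_i(u)|\le C(\mu)$.

Undo the rescaling, and regard $e_i$ as the value of a function on $r(i+[0,1)^n)$. We obtain \eqref{eq:local} with a density that is linear in $\mu$, has range $O(r)$, and satisfies (2) uniformly in $r$.

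The density and $\tau$ are equivariant under the rescaled lattice $\Lambda_r$. Apply the construction to $a^*\mu$, transport the result back by $a$, and average over $a\in H/\Lambda_r$. The dependence on $a$ is Borel for the density and smooth for $\tau$, and representatives $a$ can be taken in a fixed compact set. The averages give $e_r$ and $\omega_r$ with the previous properties, and both $e_r$ and $d\omega_r$ are now $H$-equivariant.

\emph{Step 3: the functions $\gamma_r=\gamma_{\omega_r}$ are bounded in $C^\infty$.} By \eqref{eq:local} and (P3), we have $|\Delta_{\omega_r}|\le C(\mu)$ on $\cV$, uniformly in $r$. We recover $\gamma_r$ from these values by a reproducing formula of Calder\'on type.

Choose quadratic forms $q_k\in\cV$ and test functions $\psi_k$ with $q_k+\psi_k\in\cV$, such that the functionals
\[
\Phi\mapsto\int_0^1\!\!\int\psi_k\,\Phi(D^2q_k+sD^2\psi_k)\,dp\,ds
\]
form a basis of $\M_n^*$. This is possible because, for small $\psi_k\ge0$, their normalizations approximate point evaluations. Identify $J$ with $H$, and let $\delta_\rho(p,w,y)=(\rho p,\rho^2w,\rho y)$. Apply \eqref{eq:EL} to the $H$-translates of the pairs $(q_k+\rho^2\psi_k(\cdot/\rho),q_k)$. We obtain a compactly supported $\mathrm{End}(\M_n)$-valued measure $\nu$, with total mass the identity, such that
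\[
S_\rho\gamma_r(a):=\int d\nu(b)\,\gamma_r(a\,\delta_\rho b)\quad\text{satisfies}\quad|S_\rho\gamma_r|\le C(\mu)\rho^{-n-2}
\]
for $0<\rho\le1$.

For a test function $\phi_0$ with values in $\M_n^*$, set $\phi_k=(1-S_{2^{-k}}^*)\phi_{k-1}$. The supports stay in a fixed compact set. Define $C^j$-norms by right invariant vector fields, which commute with $S_\rho^*$. The operator $1-S_\rho^*$ has norm at most $C_0$ on every $C^j$, with $C_0$ independent of $j$, and norm $O(\rho)$ from $C^{j+1}$ to $C^j$. Using the second bound in the last $N$ steps gives
\[
\|\phi_k\|_\infty\le C_NC_0^k2^{-Nk}\|\phi_0\|_{C^N}.
\]
Fix $N$ with $2^N>2^{n+2}C_0$. Then
\[
|\langle\gamma_r,\phi_0\rangle|=\Big|\sum_{k\ge1}\langle S_{2^{-k}}\gamma_r,\phi_{k-1}\rangle\Big|\le C(\mu)\|\phi_0\|_{C^N}.
\]
By equivariance, every right invariant derivative of $\gamma_r$ satisfies such an estimate with the same $N$. The Sobolev embedding proves the claim.

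\emph{Step 4: the limit.} Let $r\to0$ along an ultrafilter. The densities $e_r(u)$ converge weakly* on bounded sets, and their limits satisfy (1)--(3). The forms $D\omega_r$ converge in $C^\infty$ to a closed multiple of $\theta$, which equals $d\omega=D\omega$ for some $\omega$. By \eqref{eq:EL}, $\Delta_{\omega_r}\to\Delta_\omega$, and \eqref{eq:local} follows.\qed

\section{Integral representation in a chart}\label{sec:chart}

Throughout this section, $\mu\in\cS_+$.

\subsection{Smooth functions}
\begin{proposition}\label{prop:smooth}
There is $F\in C(J\times\B^\circ)$, smooth in $\xi$ with locally bounded derivatives, such that $\Delta=\Delta_F$ on smooth functions in $\cU^\circ$. If $q$ is quadratic with $j^1q(p)=\xi$ and $D^2q=A$, then
\begin{equation}\label{eq:gap}
F(\xi,\cdot)[A,\psi]=\lim_{r\to0}r^{-n}\Delta\big(q+r^2\psi((\cdot-p)/r),\,q\big).
\end{equation}
In particular, the gaps of $F(\xi,\cdot)$ lie in $[0,C(\mu)]$.
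\end{proposition}
\begin{proof}
Fix $A_0$ and apply Theorem~\ref{thm:local}. The stabilizer in $H$ of a quadratic $q\in\cV$ covers all translations, so $e(q)$ is smooth by (2) and (3). Define $F_0(j^1q(p),D^2q)=e(q)(p)$. For the same reason, $F_0$ is smooth in $\xi$, with bounds uniform in $A$. We claim that
\begin{equation}\label{eq:density}
e(u)=F_0(j^1u,D^2u)\quad\text{almost everywhere, if }\|D^2u-A_0\|\le\epsilon/2.
\end{equation}

Let $p$ be a Lebesgue point of $e(u)$, and let $q$ be the quadratic Taylor polynomial of $u$ at $p$. Put $\alpha=e(u)(p)-e(q)(p)$. Choose $\chi\in C_c^\infty(Q)$ equal to $1$ on a cube of volume $1-\eta$. For $\psi_r=\chi((\cdot-p)/r)(u-q)$, Eqs.~\eqref{eq:local} and \eqref{eq:EL} give
\[
r^{-n}\Delta(q+\psi_r,q)=\alpha+O(\eta)+o(1).
\]
Thus $\alpha\ge0$ by Lemma~\ref{lem:replicate}.

Conversely, divide $p+\delta Q$ into cubes of side $r$ with centers $p_i$. Let $q_i$ be the quadratic with $1$-jet $j^1u(p_i)$ and Hessian $D^2q$, and put
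\[
u_r=u+\sum_i\chi((\cdot-p_i)/r)(q_i-u).
\]
Since $\|D^2u_r-D^2u\|\le C_\eta\delta$, we have $u_r\in\cV$ for small $\delta$. Moreover, $u_r\to u$ uniformly as $r\to0$. Hence (P4), \eqref{eq:local} and \eqref{eq:EL} give
\[
0\le\liminf_{r\to0}\delta^{-n}\Delta(u_r,u)\le-\alpha+O(\eta)+o(1)\qquad(\delta\to0).
\]
This proves \eqref{eq:density}.

So $F_0+F_\omega$ represents $\Delta$ for Hessians near $A_0$. Rescaling gives \eqref{eq:gap} there. The integrands in the gaps are measurable, since they are uniform limits of rescaled densities. The gaps are nonnegative by Lemma~\ref{lem:replicate}, so $F_0$ is continuous by (G1).

We have thus covered $\B^\circ$ by balls carrying local integrands. By (G2), two of them differ on the overlap by a unique element of the vector space
\[
\mathcal N=\{F_\omega\in C^\infty(J)\otimes\M_n:\gamma_\omega=0\}.
\]
Since $\B^\circ$ is simply connected, we can add elements of $\mathcal N$ so that the local integrands agree. This defines $F$.

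Now let $u,v\in\cU^\circ$ be smooth, with $u-v$ compactly supported. Let $(\chi_j)$ be a finite partition of unity on this support, subordinate to small balls. Join $v$ to $u$ through the functions
\begin{equation}\label{eq:steps}
v+\frac1N\Big(k+\sum_{j\le i}\chi_j\Big)(u-v),\qquad0\le k<N.
\end{equation}
Choose first the balls small and then $N$ large. Near the support of each step, the Hessians are then almost constant. Cutting off towards a Taylor polynomial and using (P2), we get $\Delta=\Delta_F$ for each step. Summation gives $\Delta(u,v)=\Delta_F(u,v)$. This implies \eqref{eq:gap} in general, and Lemmas~\ref{lem:volume}(1) and~\ref{lem:replicate} bound the gaps.
\end{proof}

\subsection{Functions with Lipschitz gradient}
\begin{proposition}\label{prop:regular}
The identity $\Delta=\Delta_F$ holds on all of $\cU^\circ$.
\end{proposition}
\begin{proof}
By \eqref{eq:steps}, \eqref{eq:cutoff} and (P2), it suffices to compare $u$ with an affine function with which it agrees outside a compact set. By (P3), we may take this function to be $0$. For compactly supported $u\in\cU^\circ$, put
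\[
R(u)=(\Delta_F-\Delta)(u,0).
\]
Then $R$ vanishes on smooth functions, and $R\ge0$ by mollification and (P4).

Fix $u$. Let $v$ be its mollification at scale $r^2$, and put $w=u-v$. Then $w=O(r^4)$ and $\nabla w=O(r^2)$. For cut-offs $0\le\chi\le1$ at scale $r$, the Hessians of $v+\chi w$ therefore lie in a fixed compact subset of $\B^\circ$ when $r$ is small. Write $R[\chi]=R(v+\chi w)$. If $\alpha$ and $\beta$ are cut-offs with $\alpha\vee\beta=1$, then (P2) and $R\ge0$ give
\[
R[\chi]\le R[\chi]+R[\chi\alpha\beta]=R[\chi\alpha]+R[\chi\beta].
\]
Apply this successively to the hyperplanes of a grid of side $r$, where $\alpha$ and $\beta$ equal $1$ on opposite half-spaces and vanish at distance $r$ from them. We obtain
\begin{equation}\label{eq:subadd}
R(u)\le\sum_WR[\chi_W].
\end{equation}
Here $W$ runs over the cubes of the grid, and $\chi_W$ is a cut-off at scale $r$ supported in the concentric cube $3W$. By Lemma~\ref{lem:volume}(2), $R[\chi_W]=(\Delta_F-\Delta)(v+\chi_Ww,v)=O(r^n)$.

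Let $p$ be a Lebesgue point of $D^2u$, let $q$ be the Taylor polynomial at $p$, and let $W\ni p$. On $5W$ we have $v-q=o(r^2)$ and $\nabla(v-q)=o(r)$, and both $D^2u$ and $D^2v$ tend to $D^2q$ in the mean. Put $\tilde v=q+\tilde\chi(v-q)$, where $\tilde\chi$ equals $1$ on $3W$ and is supported in $5W$. By (P2) and Proposition~\ref{prop:smooth},
\[
R[\chi_W]=(\Delta_F-\Delta)(\tilde v+\chi_Ww,\,q).
\]
The term $\Delta_F$ is $o(r^n)$ by continuity of $F$, and $\Delta\ge-o(r^n)$ by Lemma~\ref{lem:replicate}. So $r^{-n}R[\chi_W]\to0$ for almost every $p$. Dominated convergence in \eqref{eq:subadd} gives $R(u)=0$.
\end{proof}

\section{Degenerate convex functions and bodies}\label{sec:deg}

\begin{proposition}\label{prop:unique}
Two elements of $\cS_+$ that agree on the regular elements of $\cC$ are equal.
\end{proposition}

We will regularize $f$ by inserting many small creases. The following lemma controls the cost of each crease.

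\begin{lemma}\label{lem:crease}
Let $g_s=\exp(sV)\in G$. Let $f(s,t)\in\cC$, $0\le s\le t\le2$, be a continuous family such that every valuation $\nu$ satisfies
\[
\nu(f(s,t))+\nu(f(t,t'))=\nu(f(s,t'))+\nu(f(t,t)),\qquad s\le t\le t'.
\]
Suppose that $f,f'\in\cC$ and $0<t\le1$ satisfy
\[
\nu(g_sf')-\nu(g_sf)=\nu(f(s,s+t))-\nu(f(s,s))
\]
for all valuations $\nu$ and $0\le s\le1$. Then for $\mu\in\cS$,
\[
|\mu(f')-\mu(f)|\le2t\,(\sup|\mu|+\sup|V\mu|),
\]
where the suprema are taken over the family.
\end{lemma}
\begin{proof}
The function $\Phi(s)=\mu(g_sf')-\mu(g_sf)$ equals $\mu(f(0,s+t))-\mu(f(0,s))$. Its integral over any subinterval of $[0,1]$ is thus at most $2t\sup|\mu|$ in absolute value. The same argument for $V\mu$ bounds the integrals of $\Phi'$, so $|\Phi(s)-\Phi(0)|\le2t\sup|V\mu|$. These two bounds control $\Phi(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
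It suffices to construct regular elements $f_\lambda\to f$, independent of $\mu$, such that
\begin{equation}\label{eq:recovery}
\mu(f_\lambda)\le\mu(f)+C(\mu)\lambda\quad\text{for all }\mu\in\cS_+.
\end{equation}
Semicontinuity then gives $\mu(f_\lambda)\to\mu(f)$. We use that $|x|^2$ is, on any ball, a uniform limit of finite sums $\sum t_k(\ell_k)_+$, where $t_k>0$, the sums $\sum t_k$ are bounded, and the affine functions $\ell_k$ are bounded.

\emph{Setting (F).} The valuations have compact support, so we may assume that $f$ is Lipschitz. Its Legendre transform $f^*$ then has bounded domain. Apply Lemma~\ref{lem:crease} to the two families
\[
f+\max(s\ell,t\ell)\qquad\text{and}\qquad\min_{s\le\sigma\le t}\big(f(\cdot-\sigma v)+\sigma c\big).
\]
The Legendre transform of the second is $f^*+\max(s\ell,t\ell)$ with $\ell=\langle v,\cdot\rangle-c$. So adding $t\ell_+$ to either $f$ or $f^*$ changes $\mu$ by $O(t)$, uniformly on bounded sets. Iteration and semicontinuity prove \eqref{eq:recovery} for the regular functions
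\[
f_\lambda=(f^*+\lambda|\cdot|^2)^*+\lambda|\cdot|^2.
\]

\emph{Setting (B).} Lemma~\ref{lem:crease} for $K+[s,t]v$ shows that adding a segment of length $t$ changes $\mu$ by $O(t)$. Approximating the unit ball $B$ by zonotopes gives
\begin{equation}\label{eq:ball}
\mu(K+\lambda B)\le\mu(K)+C(\mu)\lambda.
\end{equation}
It remains to make $K$ strongly convex.

For a unit vector $v$, write $K=[\alpha,\beta]$, where $\alpha\le\beta$ are the lower and upper boundary functions over the projection of $K$ to $v^\perp$. By the valuation property, $\nu([\alpha,\beta'])-\nu([\alpha,\beta])$ does not change if $\alpha$ is replaced by a large negative constant $-L$. Lemma~\ref{lem:crease} therefore applies to the family $[-L,\beta-\max(s\ell,t\ell)]$ and the corresponding shears. It shows that replacing $\beta$ by $\beta-t\ell_+$ changes $\mu$ by $O(t)$, provided that $\beta-t\ell_+\ge\alpha$.

Fix a ball containing $K$ in its interior, and take $\lambda$ so small that the constructions below stay in this ball. For large $R$, put
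\[
\psi_v(x)=R^2-|x|^2+\langle x,v\rangle^2,\qquad S_{v,t}K=\{x+\sigma v:x\in K,\ 0\le\sigma\le t\psi_v(x)\}.
\]
The body $S_{v,t}K=[\alpha,\beta+t\psi_v]$ arises by adding a segment and then subtracting a quadratic from the upper boundary. Hence
\begin{equation}\label{eq:elongate}
\mu(S_{v,t}K)\le\mu(K)+C(\mu)t.
\end{equation}

Let $Z(x)$ be the convex body with support function
\[
h(x,u)=\int_{S^n}\psi_v(x)\langle u,v\rangle_+\,dv.
\]
Let $K_\lambda$ be the set of endpoints $x(\lambda)$ of the solutions of $\dot x\in Z(x)$ with $x(0)\in K$. For a Lipschitz differential inclusion with compact convex values, this set is the Hausdorff limit of $N$ Euler steps $L\mapsto\bigcup_{x\in L}(x+\frac\lambda NZ(x))$, see \cite{Wo}. Replace $dv$ by a positive quadrature of accuracy $1/N$. Each Euler step is then within $O(N^{-2})$ of a composition of operations $S_{v,t}$ whose parameters $t$ sum to $O(\lambda/N)$. An Euler step is $(1+C/N)$-Lipschitz, so the total error tends to $0$. Thus $K_\lambda$ is convex, and \eqref{eq:elongate} and semicontinuity give
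\[
\mu(K_\lambda)\le\mu(K)+C(\mu)\lambda.
\]

We show that $K_\lambda$ is strongly convex. The function $h(x,u)$ is uniformly strongly concave in $x$ for $|u|=1$. On the sphere, it is a positive multiple of $R^2$ plus a linear combination of $|x|^2$ and $\langle x,u\rangle^2$. So $Z(x)$ is smooth and positively curved for large $R$, and $h(x,u)-\langle z,u\rangle\ge c|z-\nabla_uh(x,u)|^2$ for $z\in Z(x)$. Since $\nabla_uh$ is Lipschitz in $x$, we obtain for $z\in Z(x)$ and $z'\in Z(x')$
\begin{equation}\label{eq:slack}
\tfrac{z+z'}2+c\big(|x-x'|^2+|z-z'|^2\big)B\subset Z\big(\tfrac{x+x'}2\big).
\end{equation}

Take two solutions $x,x'$ whose endpoints have distance $d>0$, and put $m=|x-x'|^2+|\dot x-\dot x'|^2$. Let $[s_0,\lambda]$ be the maximal interval on which $|x-x'|\ge d/2$. Then $I:=\int_{s_0}^\lambda m\ge\lambda d^2/4$. This is immediate if $s_0=0$, and otherwise it follows from $m\ge\frac d{ds}|x-x'|^2$. Put $\rho=0$ on $[0,s_0]$, and $\rho(s)=\eta d^2I^{-1}\int_{s_0}^sm$ on $[s_0,\lambda]$. Then $\rho\le4\eta m$ and $\dot\rho\le4\eta m/\lambda$. If $\eta=\eta(\lambda)$ is small, \eqref{eq:slack} shows that $\frac12(x+x')+\rho b$ is a solution for every $b\in B$.

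Hence, for all $y,y'\in K_\lambda$, the ball of radius $\eta|y-y'|^2$ about their midpoint lies in $K_\lambda$. If $y,y'$ have outer unit normals $u,u'$, this gives
\[
4\eta|y-y'|^2\le\langle y-y',u-u'\rangle.
\]
So the support function of $K_\lambda$ is $C^{1,1}$ on the sphere. The bodies $K_\lambda+\lambda B$ are therefore regular. They converge to $K$, and they satisfy \eqref{eq:recovery} by \eqref{eq:ball}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
One direction is Proposition~\ref{prop:converse}. For the other, let $\mu\in\cS_+$. For each chart $\kappa$, let $F_\kappa$ be the integrand from Section~\ref{sec:chart}.

\emph{The nonlinear part.} Any two of these integrands describe the same changes of $\mu$ under perturbations of regular elements inside the overlap of the charts. By rescaling as in \eqref{eq:gap}, their difference has vanishing gaps. It therefore lies in $\M_n$ on each fiber.

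Fix a smooth family of nonzero, nonnegative densities on the fibers of $\cL^\circ$, whose support is proper over $X$. In (F), take it $H$-invariant. Let $\Pi$ be the fiberwise $L^2$-orthogonal projection onto the integrands of forms. Then
\[
F^\mu=(1-\Pi)F_\kappa
\]
is well defined on $\cL^\circ$, and $\Pi F_\kappa=F_{\omega_\kappa}$ for a smooth form $\omega_\kappa$ on the domain of the chart.

By \eqref{eq:gap} and (G2), the map $\mu\mapsto F^\mu$ extends linearly to $\cS_+-\cS_+$. Lemmas~\ref{lem:matrix}(1) and~\ref{lem:volume}(1) give
\begin{equation}\label{eq:bound}
|F^\mu|\le C(\mu)\quad\text{for }\mu\in\cS_+-\cS_+,
\end{equation}
locally in $\xi$ and uniformly on the fibers. For $\mu\in\cS_+$, extend $F^\mu$ to $\cL$ by lower limits. This is a quasiconvex integrand. By Lemma~\ref{lem:matrix}(2), the extension is given by radial limits in any chart, so it preserves linearity and \eqref{eq:bound}. In (F), $F^\mu$ vanishes for large $|x|$, because its gaps do.

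To see that $F^\mu$ is smooth, write
\[
g^*F^\mu=F^{g^*\mu}+\Pi g^*F^\mu.
\]
The first term is smooth in $g$ by \eqref{eq:bound}. The coefficients of the second are integrals of $F^\mu(g\xi,\cdot)$ against smooth weights with compact support in the interior of the fiber. They are smooth in $(g,\xi)$ by Proposition~\ref{prop:smooth}.

\emph{The differential form.} By Proposition~\ref{prop:regular}, the change of $\mu-I_{F^\mu}$ under regular perturbations in the chart $\kappa$ is $\Delta_{\omega_\kappa}$. By \eqref{eq:EL}, the forms $D\omega_\kappa$ agree on overlaps. They define a closed $(n+1)$-form on $X$, which equals $d\omega$ for some $\omega$ because $H^{n+1}(X)=0$.

In (F), $\omega$ is closed on a set $\{|x|>R\}$. This set is homotopy equivalent to $S^{n-1}$, so $\omega=d\beta$ there. Subtracting the differential of a cut-off of $\beta$, we may assume that $\omega$ vanishes for large $|x|$.

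Put $F=F^\mu+F_\omega$, which is smooth and quasiconvex. Then $\mu-I_F$ does not change under compactly supported regular perturbations in any chart. In (B), any two regular support functions are joined by such perturbations, as in \eqref{eq:steps}. In (F), let $f,h$ be regular and put $f_t=f+t(h-f)$. Choose $\chi\in C_c^\infty(\R^n)$ equal to $1$ on a ball supporting $\mu-I_F$. For small $s$, the function $f_t+s\chi(h-f)$ is regular and agrees with $f_{t+s}$ on this ball. So $(\mu-I_F)(f_t)$ is locally constant in $t$.

In both settings, $\mu=c+I_F$ on regular elements. By Propositions~\ref{prop:converse} and~\ref{prop:unique}, this identity holds on all of $\cC$. In (B), the constant is absorbed by adding a multiple of the volume form of $S^n$ to $\omega$.

Finally, \eqref{eq:gap} and (G2) show that $\mu$ determines $F$ up to a form. If $\mu$ is continuous, then $\pm\mu\in\cS_+$, so all gaps vanish and $F$ is a form. The converse follows from Proposition~\ref{prop:converse} applied to $\pm F_\omega$.
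\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\phi_j\ge0$ be standard mollifiers on $G$, and put
\[
\mu_j(f)=\int_G\mu(gf)\phi_j(g)\,dg,
\]
where $dg$ is a right Haar measure. Each $\mu_j$ is a smooth valuation, and it is lower semicontinuous by Fatou's lemma. Hence $\mu_j=c_j+I_{F_j}$. We have $\mu_j(gf)\to\mu(gf)$ at every Lebesgue point of $g\mapsto\mu(gf)$. If $\mu$ is continuous, then so is $\mu_j$, and the convergence is uniform on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $\Psi_F(f;\phi)=I_{\phi F}(f)$. By Proposition~\ref{prop:converse}, these functionals have the stated properties. Evaluation on positive definite quadratics determines $F$ on $\cL^\circ$, and hence on $\cL$.

Conversely, let $\Psi$ be as in the theorem. For $0\le\phi\in C_c^\infty(\R^n)$, the valuation $\mu_\phi=\Psi(\cdot\,;\phi)$ has compact support, is smooth under translations, and is polynomial under the addition of affine functions. So $\mu_\phi\in\cS_+$.

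Fix $\xi=(x,z,y)$. Each gap of $F^{\mu_\phi}(\xi,\cdot)$ defines a positive distribution in $\phi$. By locality and \eqref{eq:gap}, this distribution is supported at $x$, so it is a multiple of $\phi(x)$. It follows that $F^{\mu_\phi}=\phi F^0$ for a smooth quasiconvex integrand $F^0$. The map $\mu\mapsto F^\mu$ is linear and $H$-equivariant, so $F^0$ is a polynomial of degree at most $d$ in $(z,y)$.

The local functional $\Psi-\Psi_{F^0}$ is smooth and polynomial of degree at most $d$. By the proof of Theorem~\ref{thm:A}, its value at a smooth test function is a constant plus the integral of a form, and is thus continuous in $f$. Local boundedness extends this to all test functions in $C_c(\R^n)$. Theorem~\ref{thm:Knoerr} now gives $\Psi-\Psi_{F^0}=\Psi_{F_\omega}$, where $F_\omega$ is a polynomial of degree at most $d$ in $(z,y)$. Hence $\Psi=\Psi_{F^0+F_\omega}$.
\end{proof}

\end{document}
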